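\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Thue--Morse Rows in Subshifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a two-dimensional subshift of finite type whose rows are exactly the points of the Thue--Morse shift. We do the same for the period-doubling, paperfolding and Rudin--Shapiro shifts, and for every effective subshift in which some point admits independent local changes with bounded gaps. Consequently, a binary power-free shift is the set of rows of a subshift of finite type if and only if it is effective.
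\end{abstract}

\section{Introduction}

The \emph{trace}, or projective subdynamics, of a two-dimensional subshift is the set of rows of its configurations. We call a one-dimensional subshift a \emph{trace} if it arises in this way from a subshift of finite type (SFT). No auxiliary symbols may be erased, so whatever mechanism checks the rows must be built out of rows of the same kind. It is an open problem to determine which subshifts are traces \cite{PaSc15,SaTo25}. We answer it for the classical subshifts without periodic points.

\begin{theorem}
\label{thm:Main}
The Thue--Morse, period-doubling, paperfolding and Rudin--Shapiro shifts, and the ternary square-free shift, are traces.
\end{theorem}

We derive this from two general theorems. The first one deals with subshifts that have no room for storing a computation. Write $\nu_p$ for the $p$-adic valuation, and for odd $m$ let $\chi(m) \in \{1,-1\}$ be congruent to $m$ modulo $4$.

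\begin{theorem}
\label{thm:Toeplitz}
The subshift generated by $(u_n)_{n \geq 1}$ is a trace in each of the following cases.
\begin{enumerate}
\item $u_n = \tau_{\nu_p(n)}$, where $p$ is prime and $\tau$ is an eventually periodic sequence with $\tau_k \neq \tau_{k+1}$ for all $k$.
\item $u_n = \epsilon_{\nu_2(n)} \chi(n/2^{\nu_2(n)})$, where $\epsilon$ is an eventually periodic sequence of signs.
\end{enumerate}
\end{theorem}

Call a subshift $X \subset A^\Z$ \emph{flexible} if there are $x, x' \in X$ and a partition of $\Z$ into intervals of bounded length such that $x$ and $x'$ differ somewhere in each interval, and $X$ contains every configuration that agrees on each interval with $x$ or with $x'$.

\begin{theorem}
\label{thm:Flexible}
A flexible subshift is a trace if and only if it is effective.
\end{theorem}

Between them, the two constructions cover all power-free shifts on two letters.

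\begin{corollary}
\label{cor:PowerFree}
A binary power-free shift is a trace if and only if it is effective. In particular, it is a trace whenever its exponent is rational.
\end{corollary}

Both proofs begin by interleaving several tracks, which lets us work with tuples of points of the subshift. For Theorem~\ref{thm:Toeplitz}, the tracks slide past each other at different speeds. A local rule then sees arithmetic progressions of every difference, and we show that these force the $p$-adic structure one digit at a time. For Theorem~\ref{thm:Flexible}, a computation is written into the local changes of one fixed point, and the computation itself verifies that those changes are permitted.

Following Hochman \cite{Ho09}, it was shown in \cite{DuRoSh12,AuSa13} that every effective subshift is a \emph{factor} of a trace. Pavlov and Schraudner \cite{PaSc15} classified the sofic traces and exhibited non-sofic subshifts that are not traces in any dimension. Further obstructions are in \cite{Sa16}. Guillon \cite{Gu12} proved that every effective subshift containing a sofic shift of positive entropy is a trace. These realization theorems for sofic shifts and their supersets require periodic points. A subshift as in Guillon's theorem contains all concatenations of two distinct words of equal length, so it is flexible, and Theorem~\ref{thm:Flexible} strictly extends his result. We know of no earlier realization of any of the subshifts in Theorem~\ref{thm:Main}. We do not obtain a classification of all traces.

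The idea of forcing $p$-adic structure on finitely many sequences by constraining the lines across them is the Sudoku construction of Greenfeld and Tao \cite{GrTa24,GrTa23}. They are free to choose a large base and a convenient alphabet. Here both are prescribed, and our rigidity arguments do not use theirs.

\section{Definitions}

Intervals are subsets of $\Z$, and $\N = \{0,1,\ldots\}$. A \emph{subshift} over a finite alphabet $A$ is the set of all \emph{configurations} in $A^{\Z^d}$ that avoid some family of finite patterns. It is an \emph{SFT} if the family can be taken finite, and \emph{effective} if it can be taken computably enumerable. Every trace is effective: by compactness, a word that occurs in no row fails to extend to a locally valid square of some size.

A row of a configuration over $A^m$ is an $m$-tuple of elements of $A^\Z$, called its \emph{tracks}. The \emph{set of tracks} of $Y \subset (A^m)^{\Z^2}$ consists of all tracks of all rows of its configurations.

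A sequence $u$ \emph{generates} the subshift $X_u \subset A^\Z$ of configurations all of whose finite factors occur in $u$. The \emph{period-doubling} sequence is $\nu_2(n) \bmod 2$, and the \emph{paperfolding} sequence is $\chi(n/2^{\nu_2(n)})$, both for $n \geq 1$. The \emph{Thue--Morse} sequence is the parity of the binary digit sum of $n \geq 0$. The \emph{Rudin--Shapiro} sequence is $(-1)^{c(n)}$, where $c(n)$ counts the possibly overlapping occurrences of $11$ in the binary expansion of $n \geq 0$. We abbreviate $\nu_p$ to $\nu$, and set $\nu(0) = \infty$.

The \emph{exponent} of a word is its length divided by its least period. A \emph{power-free shift} with exponent $\alpha > 1$ is defined by forbidding all words of exponent at least $\alpha$, or all words of exponent greater than $\alpha$. The \emph{square-free} shift forbids the exponents that are at least $2$.

We use the simulation theorem of \cite{DuRoSh12,AuSa13} in the following form. For every effective subshift $V \subset C^\Z$ there are an SFT $S \subset B^{\Z^2}$ and a map $\pi : B \to C$ such that $\pi(S)$ is the set of vertically constant configurations with rows in $V$. For background, see \cite{LiMa95,AlSh03}.

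\section{Tracks}

\subsection{Interleaved tracks}

Several tracks can be stacked on top of each other, provided that the stack can be parsed locally. We mark its position by equalities between rows, so no periodic rows are needed as markers.

\begin{lemma}
\label{lem:Interleave}
Let $X$ be the set of tracks of an SFT $Y \subset (A^m)^{\Z^2}$. Then $X$ is a trace if either of the following holds.
\begin{enumerate}
\item For some $L$, the first two tracks of every row differ somewhere in every interval of length $L$.
\item $X$ contains no constant configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
In the second case, insert a new second track that is required to be the shift of the first. By compactness, the first condition then holds. So assume that it does.

Given $y \in Y$, form a configuration over $A$ as follows. Put the first track of row $t$ at each of the heights $2mt-m, \ldots, 2mt$, and its $i$th track at height $2mt+i-1$ for $2 \leq i \leq m$. Let $Y'$ be the set of translates of these configurations. Its trace is $X$, and we show that it is an SFT.

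In any configuration over $A$, call $(n,h)$ a \emph{tick} if the rows $h-m, \ldots, h$ agree on $[n,n+L)$ but the rows $h$ and $h+1$ do not. In the configuration formed from $y$, every cell at a height divisible by $2m$ is a tick. There are no others. Indeed, for $-m \leq h < 0$ the rows $h$ and $h+1$ are equal, and for $0 < h < m$ the rows $h-m, \ldots, h$ include the rows $0$ and $1$.

Now impose the local rules that $(n,h)$ is a tick if and only if $(n+1,h)$ is, and that any $2m$ vertically consecutive cells contain exactly one tick. The ticks then fill the rows in one residue class modulo $2m$, and each such row equals the $m$ rows below it. Hence the configuration is a translate of one formed from some $y \in (A^m)^{\Z^2}$. Since ticks are recognized locally, the condition $y \in Y$ is local as well. These rules define $Y'$.
\end{proof}

\subsection{Flexible tracks}

\begin{proof}[Proof of Theorem~\ref{thm:Flexible}]
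Let $X$ be effective and flexible, with $x, x'$ and intervals of length at most $\ell$ as in the definition. Put $R = 4\ell$.For a pair $z, z' \in A^\Z$, call $n$ a \emph{leader} if $z_n \neq z'_n$ and the two agree on $[n-\ell, n)$. A \emph{segment} runs from a leader up to, but not including, the next one. Let $Z$ be the set of pairs such that every interval of length $R$ contains a leader, and $X$ contains every configuration that agrees on each segment with $z$ or with $z'$. The restrictions of these configurations to an interval can be computed from the pair on a slightly longer interval. Thus $Z$ is an effective subshift.

It is also nonempty. Select some intervals of the partition so that the number of cells between consecutive selected intervals is always in $[\ell, 2\ell)$. Let $z = x$, and let $z'$ agree with $x'$ on the selected intervals and with $x$ elsewhere. The leaders are exactly the first differences in the selected intervals, and each segment contains the differences of one such interval. So $(z,z') \in Z$.

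Apply the simulation theorem to $V = Z \times X$ to get $S \subset B^{\Z^2}$ and $\pi$. Let $Y$ have the tracks $z, z', w$, and a \emph{data track} for each $(i,b) \in [0,R) \times B$. Impose the following rules.
\begin{enumerate}
\item In each row, every interval of length $R$ contains a leader of $(z,z')$.
\item On each segment, each data track agrees with $z$ or with $z'$. The leader tells us which.
\item If the cell $n+i$ of row $t$ is in the segment with leader $n$, then there is exactly one $b \in B$ such that the data track $(i,b)$ agrees with $z'$ on that segment. Write $s_{n+i,t} = b$.
\item The resulting configuration $s$ is in $S$, and $\pi(s)$ is given by the tracks $(z,z',w)$.
\end{enumerate}
Segments have bounded length, so these rules define an SFT. By the last rule, each row has $(z,z') \in Z$ and $w \in X$. By the second, all of its tracks are then in $X$. Conversely, any $s \in S$ can be written into the data tracks, so every point of $X$ occurs as a track $w$. The tracks $z$ and $z'$ differ in every interval of length $R$, and Lemma~\ref{lem:Interleave} applies.
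\end{proof}

\subsection{Moving tracks}

\begin{definition}
Let $p$ be a prime. A sequence $(u_n)_{n \geq 1}$ is \emph{$p$-adic} if it has the following two properties.
\begin{itemize}
\item[(U1)] If $n \equiv n' \pmod{p^{\nu(n)+2}}$, then $u_n = u_{n'}$.
\item[(U2)] For all $K \geq 1$, if the factors of length $4p^K$ starting at $n$ and $n'$ are equal, then $n \equiv n' \pmod{p^K}$.
\end{itemize}
\end{definition}

Fix such a sequence $u$ and an integer $M$. An \emph{array} is a map $F : [0,M) \times \Z \to A$, and its \emph{track} $j$ is $F(j,\cdot)$. For $d \geq 1$ and $e \in \Z$, the \emph{line} through $(j,n)$ with \emph{step} $(d,e)$ is the word
\[ \big(F(j+id, n+ie)\big)_i, \]
where $i$ runs over the integers with $0 \leq j+id < M$. Its length is at least $\lfloor M/d \rfloor$.

We say $F$ is \emph{legal} if each line is an \emph{arithmetic subword} of $u$, that is, a word $(u_{a+ib})_i$ with $a, b \in \Z$ and all indices positive. We say $F$ is \emph{$k$-aligned} if there are $\alpha, \gamma \in \Z$ such that every cell satisfies
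\[ F(j,n) = u_{n'} \quad \text{for some positive } n' \equiv n - \alpha - j\gamma \pmod{p^k}. \]
The array $(j,n) \mapsto F(j, n+\alpha+j\gamma)$ has the same lines as $F$. When improving the alignment of a legal array, we may therefore assume $\alpha = \gamma = 0$.

\begin{lemma}
\label{lem:Moving}
Let $u$ be $p$-adic, $K \geq 1$ and $M > 4p^K$. Suppose that for all $k \geq K$, every legal $k$-aligned array is $(k+1)$-aligned. Then $X_u$ is the set of tracks of an SFT.
\end{lemma}

\begin{proof}
Write $y^j_{n,t}$ for the letter on track $j \in [0,M)$ in the cell $(n,t)$. Define the SFT $Y$ by two rules.
\begin{enumerate}
\item $y^j_{n,t+1} = y^j_{n+j,t}$ for all $j, n, t$.
\item For all $c, t$ there are $\alpha, \gamma \in \Z$ such that $y^j_{n,t} = u_{n-\alpha-j\gamma}$, with a positive index, for all $j$ and all $n \in [c,c+M)$.
\end{enumerate}
The second rule is a list of allowed windows of width $M$. For any $x \in X_u$, the configuration $y^j_{n,t} = x_{n+jt}$ is in $Y$, so all points of $X_u$ occur as tracks.

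Conversely, take $y \in Y$ and put $F(j,n) = y^j_{n,0}$, so that $y^j_{n,t} = F(j,n+jt)$. We must show that the tracks of $F$ are in $X_u$.

First, $F$ is legal. Given a step $(d,e)$, write $e = dt+r$ with $0 \leq r < d$. Then
\[ F(j+id, n+ie) = y^{j+id}_{n-jt+ir,\,t}. \]
Along a line, $ir$ varies by less than $M$. The line thus lies in one window of row $t$, and it is an arithmetic subword by the second rule.

Next, $F$ is $K$-aligned. Consecutive windows of row $0$ overlap in at least $4p^K$ columns, so by (U2) their values of $\alpha + j\gamma$ agree modulo $p^K$ for every $j$. By assumption, $F$ is now $k$-aligned for all $k \geq K$.

Finally, fix a track $j$ and a finite interval $I$. Take $k \geq K$ with $|I| \leq p^{k-1}$, and let $\beta = \alpha + j\gamma$ come from $k$-alignment. Choose $n_0 \in I$ maximizing $\nu(n_0 - \beta)$. We have $F(j,n_0) = u_m$ for some $m \equiv n_0 - \beta \pmod{p^k}$, and by (U1) we can take $m > |I|$. All other $n \in I$ satisfy $\nu(n-\beta) \leq k-2$, so (U1) gives $F(j,n) = u_{m+n-n_0}$. Hence the restriction of the track to $I$ occurs in $u$.
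\end{proof}

\section{Application to automatic and power-free shifts}

\subsection{Valuation sequences}

Let $u_n = \tau_{\nu(n)}$ be as in the first case of Theorem~\ref{thm:Toeplitz}. Property (U1) is clear. For (U2), let $\nu(\Delta) = i < K$. Any $2p^K$ consecutive integers include some $n$ with $\nu(n) = i+1$, and then $u_{n+\Delta} = \tau_i \neq \tau_{i+1} = u_n$.

A \emph{$k$-word} is a factor of $(\tau_{k+\nu(n)})_{n \geq 1}$. We record three facts about them.
\begin{itemize}
\item[(F1)] Of any two adjacent letters of a $k$-word, at least one is $\tau_k$. Any $2p$ consecutive letters include both $\tau_k$ and $\tau_{k+1}$.
\item[(F2)] If a $k$-word has length at least $2p^2$ and is constant on a residue class of positions modulo $p$, then its letter there is $\tau_k$.
\item[(F3)] Every arithmetic subword of $u$ is constant, or is a $k$-word for some $k$.
\end{itemize}
The first is immediate. For the second, the multiples of $p$ carry a $(k+1)$-word of length at least $2p$, which is not constant. For the third, consider $(u_{a+ib})_i$. If $\nu(a) < \nu(b)$, it is constant. Otherwise write $a = p^k a'$ and $b = p^k b'$ with $p \nmid b'$. Choose $N$ larger than all the valuations involved, and a large $a''$ with $a''b' \equiv a' \pmod{p^N}$. Then $\nu(a+ib) = k + \nu(a''+i)$.

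The sequence $\tau$ has finitely many tails $(\tau_{k+i})_{i \in \N}$. Choose $s \geq 2$, at least the preperiod of $\tau$, such that distinct tails differ within their first $s$ letters. Put $D = 2p^{s+1}$ and $M = 2p^2 D$. A line whose step $(d,e)$ has $d \leq D$ then has length at least $2p^2$.

\begin{lemma}
\label{lem:Valuation}
For $k \geq s$, every legal $k$-aligned array is $(k+1)$-aligned.
\end{lemma}

\begin{proof}
Assume $\alpha = \gamma = 0$. Then $F(j,n) = \tau_{\nu(n)}$ whenever $p^k \nmid n$. The remaining cells form the array $G(j,n) = F(j,p^k n)$, whose letters are in $\{\tau_i : i \geq k\}$. Every line of $G$ is a line of $F$. Call a cell of $G$ \emph{marked} if its letter is not $\tau_k$. We show in four steps that the marked cells satisfy a single congruence $n \equiv \alpha' + j\gamma' \pmod p$.

\medskip
\emph{Step 1. Let $w$ be a line of $G$ with step $(p^r d, e)$, where $1 \leq r \leq s$, $p^r d \leq D$ and $p \nmid e$. Then $w$ contains a marked cell. If $r = s$, then $w$ is a $k$-word.}

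Let $w$ pass through $(j,n)$, and consider the line
\[ v_l = F(j+ld,\; p^k n + l p^{k-r} e) \]
of $F$. Its length is at least $2p^{r+2}$, and $w$ is its restriction to the multiples of $p^r$. The other letters are known:
\begin{equation}
\label{eq:Known}
v_l = \tau_{k-r+\nu(l)} \quad \text{whenever } p^r \nmid l.
\end{equation}
If $v$ is constant, its letter is $\tau_{k-1} \neq \tau_k$. In that case $r = 1$, because $\tau_{k-2} \neq \tau_{k-1}$, and we are done.

Otherwise (F3) gives $v_l = \tau_{k'+\nu(l+\beta)}$ for some $k'$ and $\beta$. Suppose that $\nu(\beta) = i < r$. The line is long enough to contain positions $l, l'$ with $\nu(l+\beta) = i+1$ and $\nu(l'+\beta) = i+2$, and these carry different letters. But $\nu(l) = \nu(l') = i$, which contradicts \eqref{eq:Known}. So $p^r$ divides $\beta$, and $w$ is a $(k'+r)$-word. By (F1) it is not constant, so it contains a marked cell. Moreover, \eqref{eq:Known} gives $\tau_{k'+i} = \tau_{k-r+i}$ for $i < r$. If $r = s$, the two tails are equal, and $w$ is a $k$-word.

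\medskip
\emph{Step 2. There is a function $\delta : [0,M) \to \Z/p\Z$ of period $p^s$ such that every marked cell $(j,n)$ has $n \equiv \delta(j)$.}

Fix a residue class of tracks modulo $p^s$, and call a track \emph{active} if it has a marked cell. Lines with step $(p^s,1)$ are $k$-words, so by (F1), any $2p$ consecutive tracks of the class include an active one. Thus the class has at least two active tracks, and consecutive active tracks are at a distance $p^s d \leq D$.

Take marked cells $(j,n)$ and $(j+p^s d, n')$ in two such tracks. If $p \nmid n'-n$, they are adjacent letters of a $k$-word by Step~1, contrary to (F1). So $n \equiv n' \pmod p$. It follows that all marked cells in the class have the same $n$ modulo $p$.

\medskip
\emph{Step 3. The function $\delta$ has period $p$.}

Suppose it has period $p^{r+1}$, where $1 \leq r < s$. We show that it has period $p^r$. Fix $j < p^r$, and regard $f(i) = \delta(j+p^r i)$ as a function on $\Z/p\Z$. If $f(i_1) \neq f(i_2)$, choose an integer $e$ with $e(i_1-i_2) \equiv f(i_1)-f(i_2)$. Then $p \nmid e$, and the map $i \mapsto f(i) - ie$ is not injective, so it misses some residue $n$. The line of $G$ through $(j,n)$ with step $(p^r,e)$ has no marked cell, which contradicts Step~1. So $f$ is constant.

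\medskip
\emph{Step 4. The function $\delta$ is affine.}

By Step~2, the classes of $0$ and $1$ modulo $p^s$ both contain an active track in $[0,D)$. Hence there are marked cells $(j,n)$ and $(j+d,n+e)$ with $1 \leq d \leq D$ and $p \nmid d$. Let $w$ be the line of $G$ through them with step $(d,e)$.

Suppose that $n+ie \not\equiv \delta(j+id)$ for some $i$. By Step~3, this holds on a whole residue class of $i$ modulo $p$, and $w$ has the letter $\tau_k$ throughout that class. As $w$ also has marked cells, it is a $k'$-word for some $k'$ by (F3), and $\tau_{k'} = \tau_k$ by (F2). Its two adjacent marked cells now contradict (F1). So $\delta(j+id) \equiv n+ie$ for all $i$. Since $p \nmid d$ and $\delta$ has period $p$, we get $\delta(j) \equiv \alpha' + j\gamma'$ on all tracks, for some integers $\alpha', \gamma'$.

\medskip
Put $\beta_j = p^k(\alpha' + j\gamma')$. We have shown that $F(j,n) = \tau_{\nu(n-\beta_j)}$ whenever $p^{k+1} \nmid n - \beta_j$. The other cells have letters in $\{\tau_i : i \geq k\}$. This set equals $\{\tau_i : i \geq k+1\}$, since $k$ is at least the preperiod. So $F$ is $(k+1)$-aligned.
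\end{proof}

\subsection{Paperfolding sequences}

Let $p = 2$, and let $\epsilon$ be as in the second case of Theorem~\ref{thm:Toeplitz}. For nonzero $n \in \Z$, put
\[ f_k(n) = \epsilon_{k+\nu(n)} \chi(n/2^{\nu(n)}), \]
so that $u_n = f_0(n)$. If $\nu(n) = i$, then
\begin{equation}
\label{eq:Flip}
f_k(n + 2^{i+1} m) = (-1)^m f_k(n) \quad \text{for all } m \in \Z.
\end{equation}
This gives (U1). For (U2), let $\nu(\Delta) = i < K$. If $i \geq 1$, shifting by $\Delta$ changes the sign at every position of valuation $i-1$. If $i = 0$, any $8$ consecutive positions include two of valuation $1$ at distance $4$. These have opposite letters, while their shifts by $\Delta$ have equal letters.

Every arithmetic subword $(u_{a+ib})_i$ has period $2$ or is a factor of some $\pm f_k$. Indeed, if $\nu(a) < \nu(b)$, it has period $2$ by \eqref{eq:Flip}. Otherwise, in the notation of the proof of (F3), its letters are $\chi(b') f_k(a''+i)$, because $\chi$ is multiplicative.

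Choose $s \geq 2$ such that distinct sequences of the form $\pm(\epsilon_{k+i})_{i \in \N}$ differ within their first $s-1$ terms. Put $Q = 2^{s+1}$ and $M = 8Q$.

\begin{lemma}
\label{lem:Paperfolding}
For $k \geq s$, every legal $(k+1)$-aligned array is $(k+2)$-aligned.
\end{lemma}

\begin{proof}
Assume $\alpha = \gamma = 0$. By \eqref{eq:Flip}, $F(j,n) = f_0(n)$ whenever $2^k \nmid n$. For odd $n$, put $\theta(j,n) = \chi(n) F(j,2^k n)$.

Let $d \in \{1,2\}$, let $n$ be odd, and let $v$ be the line through $(j,2^k n)$ with step $(d,2^{k-s})$. Its length is at least $2^{s+3}$. Index it so that $v_m$ is the letter in column $2^{k-s} m$. Then
\begin{equation}
\label{eq:KnownFold}
v_m = f_{k-s}(m) \quad \text{whenever } 2^s \nmid m.
\end{equation}
In particular, $v$ does not have period $2$. So $v_m = \eta f_{k'}(m+\beta)$ for some sign $\eta$ and integers $k', \beta$.

We claim that $Q$ divides $\beta$. Suppose first that $\nu(\beta) = i < s$. Choose positions $m$ and $m+2^{i+2}$ on the line with $\nu(m+\beta) = i+1$. By \eqref{eq:Flip} their letters are opposite. But $\nu(m) = i$, so by \eqref{eq:KnownFold} and \eqref{eq:Flip} they are equal. This contradiction shows that $2^s$ divides $\beta$. At positions of valuation $i \leq s-2$, we now read off $\eta\epsilon_{k'+i} = \epsilon_{k-s+i}$. By the choice of $s$, this holds for all $i$, so $\eta f_{k'} = f_{k-s}$. At a position $m$ of valuation $s-1$ we then have $f_{k-s}(m+\beta) = f_{k-s}(m)$, and \eqref{eq:Flip} proves the claim.

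Consequently $2^s n + \beta$ has valuation $s$, and the letters of $v$ at $2^s n$ and $2^s n + Q$ are opposite. Since $\chi(n+2) = -\chi(n)$, we obtain
\[ \theta(j+dQ, n+2) = \theta(j,n) \quad \text{for } d \in \{1,2\}, \text{ whenever } j+dQ < M. \]
Comparing one step with $d = 2$ to two steps with $d = 1$ shows that $\theta(j,n)$ is independent of $n$ for $j \geq 2Q$, and hence for all $j$. So $\theta(j,n) = \theta(j)$, a function of period $Q$.

The word $(\theta(j))_j$ is the line through $(0,2^k)$ with step $(1,0)$. By \eqref{eq:Flip}, no factor of any $\pm f_{k'}$ of length $M$ has period $Q$. So this line has period $2$, and $\theta(j) = \epsilon_k (-1)^{\alpha'+j\gamma'}$ for some $\alpha', \gamma' \in \{0,1\}$.

Put $\beta_j = 2^{k+1}(\alpha'+j\gamma')$. By \eqref{eq:Flip}, $F(j,n) = f_0(n-\beta_j)$ whenever $2^{k+1} \nmid n$. The remaining cells impose no condition, as $u$ takes both signs on each of the classes $0$ and $2^{k+1}$ modulo $2^{k+2}$. So $F$ is $(k+2)$-aligned.
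\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:Toeplitz}]
Apply Lemma~\ref{lem:Moving}, with $K = s$ and Lemma~\ref{lem:Valuation} in the first case, and with $K = s+1$ and Lemma~\ref{lem:Paperfolding} in the second. It shows that $X_u$ is the set of tracks of an SFT. There is no constant configuration in $X_u$, so Lemma~\ref{lem:Interleave} applies.
\end{proof}

For the square-free shift we use a theorem of Brandenburg \cite{Br83}: there is a uniform morphism from four letters to three that maps square-free words to square-free words. Here \emph{uniform} means that the images of all letters have the same length.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The period-doubling and paperfolding shifts are instances of Theorem~\ref{thm:Toeplitz}.

Let $H$ be a finite abelian group, and define $\phi : H^\Z \to H^\Z$ by $\phi(x)_n = x_n - x_{n-1}$. This map is surjective. Suppose $X_u \subset H^\Z$ is one of the subshifts of Theorem~\ref{thm:Toeplitz}, and let $Y$ be the SFT from its proof. The configurations whose trackwise $\phi$-image lies in $Y$ form an SFT with set of tracks $\phi^{-1}(X_u)$. That set contains no constant configuration, so it is a trace by Lemma~\ref{lem:Interleave}. Now let $g \in H^\N$ satisfy $g_n - g_{n-1} = u_n$, and suppose that its set of factors is closed under adding constants. Then $X_g = \phi^{-1}(X_u)$, so $X_g$ is a trace.

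For the Thue--Morse sequence $t$, take $H = \Z/2\Z$. We have $t_n - t_{n-1} = 1 - \nu_2(n)$, which is a sequence of the first kind. Also $t_{n+2^N} = t_n + 1$ for $n < 2^N$, which gives closure under adding constants.

For the Rudin--Shapiro sequence $r$, take the multiplicative group $H = \{1,-1\}$. Let $n = 2^k m$ with $m$ odd. Passing from $n-1$ to $n$ destroys $\max(k-1,0)$ occurrences of $11$, and creates one exactly when $m \equiv 3 \pmod 4$. Thus $r_n r_{n-1} = \epsilon_k \chi(m)$, where $\epsilon_0 = 1$ and $\epsilon_k = (-1)^{k-1}$ for $k \geq 1$. This is a sequence of the second kind. Also $r_{n+3 \cdot 2^{N+1}} = -r_n$ for $n < 2^N$.

It remains to treat the ternary square-free shift, which is effective. Take a square-free $z \in \{0,1,2\}^\Z$. The letter $0$ occurs in it with bounded gaps, since every binary word of length $4$ contains a square. Replacing any set of its $0$s by a new letter $3$ keeps it square-free, as the letter map $3 \mapsto 0$ sends squares to squares. Let $z'$ be the result of replacing all of them, and let $h$ be Brandenburg's morphism. We have $h(0) \neq h(3)$, because $h(03)$ is square-free. Cut $\Z$ at the start of the image of each $0$ of $z$. Then $h(z)$ and $h(z')$ show that the shift is flexible, and Theorem~\ref{thm:Flexible} applies.
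\end{proof}

For the corollary we use Thue's theorem that the Thue--Morse sequence has no factor of exponent greater than $2$ (see \cite{AlSh03}), and two results of Karhum\"aki and Shallit \cite{KaSh04}. Let $\mu$ be the morphism $0 \mapsto 01$, $1 \mapsto 10$.
\begin{itemize}
\item A binary word with no factor of exponent at least $7/3$ can be written as $a\mu(y)b$, where $|a|, |b| \leq 2$ and $y$ has no such factor either.
\item There is a uniform morphism from four letters to two that maps square-free words to words with no factor of exponent greater than $7/3$.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:PowerFree}]
Let $X$ be an effective binary power-free shift. If exponent $2$ is forbidden, then $X$ is empty and there is nothing to prove. Otherwise $X$ contains the Thue--Morse shift.

Suppose that exponent $7/3$ is forbidden, and let $w$ be a factor of a point of $X$ with $|w| \leq 2^n$. Apply the first result $n$ times to a long factor with $w$ in its middle. This shows that $w$ occurs in $\mu^n(y)$ for some word $y$ of length $2$. All such words $\mu^n(y)$ occur in the Thue--Morse sequence. So $X$ is the Thue--Morse shift, and Theorem~\ref{thm:Main} applies.

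Suppose instead that exponent $7/3$ is allowed, and let $h$ be the morphism of the second result. Then $h(0) \neq h(3)$, as otherwise $h(030)$ would be a cube. The argument given for the square-free shift now shows that $X$ is flexible, and Theorem~\ref{thm:Flexible} applies.
\end{proof}

\section{Questions and further observations}

The argument for the Thue--Morse shift applies to the digit sum in any prime base $p$, reduced modulo any $m \nmid p-1$. Its difference sequence is $1 - (p-1)\nu_p(n) \bmod m$.

Flexibility passes to larger subshifts. Hence every effective subshift that contains the ternary square-free shift is a trace.

Pavlov and Schraudner \cite{PaSc15} show that a finite union of traces is a trace when it has at least two periodic points. Applied to a product of SFTs, Lemma~\ref{lem:Interleave} gives the same conclusion when the union has none.

The hypothesis on $\tau$ in Theorem~\ref{thm:Toeplitz} cannot be weakened to mere computability.

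\begin{proposition}
Suppose $\tau$ is not eventually constant but contains arbitrarily long constant runs, and let $u_n = \tau_{\nu_p(n)}$. Then $X_u$ is not a trace.
\end{proposition}

\begin{proof}
By compactness, each $x \in X_u$ has a $p$-adic integer $\alpha$ with $x_n = \tau_{\nu(n-\alpha)}$ for all $n \neq \alpha$. No such $x$ has a period $P$. Indeed, the integers $n$ with $\nu(n-\alpha) \geq \nu(P)$ carry two different letters, and the coset of $P\Z$ through any of them contains a position of every valuation at least $\nu(P)$.

Suppose $X_u$ is the trace of an SFT $Y$ defined by $r \times r$ windows. Take $y \in Y$, with $\alpha_t$ associated to row $t$, and a run $\tau_k = \cdots = \tau_{k+L-1}$ with $p^L > r^2$. Form $y'$ by writing $\tau_k$ in every cell $(n,t)$ with $\nu(n-\alpha_t) \geq k$. Its rows have period $p^k$.

Translate a given window horizontally by $cp^k$, which does not change its contents in $y'$. Each of its cells has valuation at least $k+L$ for at most one residue of $c$ modulo $p^L$. So for some $c$ none of them does, and then $y$ and $y'$ agree on the translated window. Hence $y' \in Y$, although its rows are periodic. This is a contradiction.
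\end{proof}

This leaves a gap between the proposition and Theorem~\ref{thm:Toeplitz}.

\begin{question}
Does $(\tau_{\nu_p(n)})_{n \geq 1}$ generate a trace for every computable $\tau$ with $\tau_k \neq \tau_{k+1}$ for all $k$?
\end{question}

Our induction uses the fact that only one residue class is undetermined at each scale. For general automatic sequences there are many such classes, and we do not know how to keep their phases consistent.

\begin{question}
Is the subshift of every primitive substitution of constant length a trace?
\end{question}

\begin{thebibliography}{99}

\bibitem{AlSh03} J.-P. Allouche and J. Shallit. \emph{Automatic Sequences: Theory, Applications, Generalizations}. Cambridge University Press, 2003.

\bibitem{AuSa13} N. Aubrun and M. Sablik. Simulation of effective subshifts by two-dimensional subshifts of finite type. \emph{Acta Appl. Math.} 126:35--63, 2013.

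\bibitem{Br83} F.-J. Brandenburg. Uniformly growing $k$-th power-free homomorphisms. \emph{Theoret. Comput. Sci.} 23:69--82, 1983.

\bibitem{DuRoSh12} B. Durand, A. Romashchenko and A. Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} 78:731--764, 2012.

\bibitem{GrTa24} R. Greenfeld and T. Tao. A counterexample to the periodic tiling conjecture. \emph{Ann. of Math.} 200:301--363, 2024.

\bibitem{GrTa23} R. Greenfeld and T. Tao. Undecidability of translational monotilings. arXiv:2309.09504.

\bibitem{Gu12} P. Guillon. Projective subdynamics and universal shifts. In \emph{Automata 2011}, DMTCS Proceedings, 2012.

\bibitem{Ho09} M. Hochman. On the dynamics and recursive properties of multidimensional symbolic systems. \emph{Invent. Math.} 176:131--167, 2009.

\bibitem{KaSh04} J. Karhum\"aki and J. Shallit. Polynomial versus exponential growth in repetition-free binary words. \emph{J. Combin. Theory Ser. A} 105:335--347, 2004.

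\bibitem{LiMa95} D. Lind and B. Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{PaSc15} R. Pavlov and M. Schraudner. Classification of sofic projective subdynamics of multidimensional shifts of finite type. \emph{Trans. Amer. Math. Soc.} 367:3371--3421, 2015.

\bibitem{Sa16} V. Salo. Subshifts with sparse traces. arXiv:1605.09623.

\bibitem{SaTo25} V. Salo and I. T\"orm\"a. A three-dimensional SFT with sparse columns. arXiv:2512.10499.

\end{thebibliography}

\end{document}
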